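\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[Almost laws of exponential length]
{Almost laws of exponential length for unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An almost law for the unitary group $U(d)$ is a nontrivial word in two
letters whose values on $U(d)$ all lie near the identity. Thom's
construction gives such words of length doubly exponential in $d$, and
Chen, Hurtado and Lee expected much shorter ones to exist. We construct
almost laws of length $e^{O(d)}$. They remain valid for unitary operators
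with $d$ eigenvalues in any dimension, and we prove that exponential
length is necessary for this class. We also give versions for compact
Lie groups and normed algebras, with an application to heights.
\end{abstract}

\maketitle

\section{Definition and main results}

Let $F_2$ be the free group with generators $a$ and $b$, and let $|w|$ be
the reduced length of $w\in F_2$. We write $\|\cdot\|$ for the operator
norm. A word $w\neq1$ is called an $\varepsilon$-almost law for $U(d)$ if
\begin{align} \label{1.1}
\|w(A,B)-I\|\le\varepsilon
\end{align}
for all $A,B\in U(d)$. Denote the length of the shortest such word by
$L(d,\varepsilon)$. No word has this property with $\varepsilon=0$ when
$d\ge2$, because $U(d)$ contains free subgroups of rank two. Thom
\cite{Th} proved that $L(d,\varepsilon)$ is nevertheless finite for every
$\varepsilon>0$, a result also attributed to Lindenstrauss, see
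\cite{CHL}. The dependence on $\varepsilon$ was improved by Elkasapy and
Thom \cite{ET}, and then by Elkasapy \cite{El}, who obtained
$L(d,\varepsilon)=O_d(\log^{\gamma}(1/\varepsilon))$ with
\[
\gamma:=\frac{\log 2}{\log\phi}=1.4404\ldots,\qquad
\phi:=\frac{1+\sqrt5}{2}.
\]

The dependence on $d$ matters in the theory of heights. Breuillard
\cite{Br} established a noncommutative counterpart of Lehmer's conjecture:
finite subsets of $GL_d(\overline{\Q})$ that generate groups which are not
virtually solvable have normalized height bounded below in terms of $d$.
Chen, Hurtado and Lee \cite{CHL} deduced this for symmetric sets from the
existence of almost laws, and their constant is expressed through the
length of a $1/4$-almost law. They note in the last section of their paper
that Thom's construction gives a length of order $10^{10^d}$, and that a
much shorter word is likely to exist. We confirm this by removing one
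exponential, while keeping Elkasapy's exponent.

\begin{theorem} \label{thm1.1}
For every $d\ge1$ and $0<\varepsilon\le1/4$, we have
\begin{align} \label{1.2}
L(d,\varepsilon)\le 12\,d^2\,2^{12d}
\left(\log_2\frac1\varepsilon\right)^{\gamma}.
\end{align}
Moreover, a nontrivial word of at most this length satisfies \eqref{1.1}
for all unitary operators $A$ and $B$ on any Hilbert space, provided that
the spectrum of $A$ has at most $d$ points.
\end{theorem}

The second assertion suggests another quantity. Let $L^*(d,\varepsilon)$
be the least length of a word $w\ne1$ satisfying \eqref{1.1} for all pairs
of unitary matrices, of arbitrary size, with at most $d$ distinct
eigenvalues each. Thus $L(d,\varepsilon)\le L^*(d,\varepsilon)$, and
\eqref{1.2} is true for $L^*(d,\varepsilon)$ too. For this quantity the
exponential growth is unavoidable.

\begin{theorem} \label{thm1.2}
If $d\ge1$ and $0<\varepsilon<\sqrt2$, then
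$L^*(d,\varepsilon)\ge 2^{d-1}/d$.
\end{theorem}

The two theorems give the order of $\log L^*(d,\varepsilon)$.

\begin{corollary} \label{cor1.3}
For every fixed $\varepsilon\in(0,\sqrt2)$, we have
\[
1\le\liminf_{d\to\infty}\frac{\log_2L^*(d,\varepsilon)}{d}
\le\limsup_{d\to\infty}\frac{\log_2L^*(d,\varepsilon)}{d}\le12.
\]
\end{corollary}

We do not determine the order of $L(d,\varepsilon)$ itself. Theorem
\ref{thm1.2} shows that a subexponential bound would have to use the size
of the matrices, and not just the number of their eigenvalues. For
comparison, we record the lower bounds given by standard arguments.

\begin{proposition} \label{prop1.4}
If $d\ge2$ and $0<\varepsilon<\sqrt2$, then
\[
L(d,\varepsilon)\ge\max\left(d,\
\frac{\log(2/\varepsilon)}{\log(1+\sqrt2)}\right).
\]
\end{proposition}

\section{Operators with prescribed spectrum}

Theorems \ref{thm1.1} and \ref{thm1.2} come from a relation between almost
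laws and the return times of the spectrum to a short arc. For a subset $E$
of the unit circle $\T$, put $E^k:=\{z^k:z\in E\}$.

\begin{theorem} \label{thm2.1}
Let $M=2^m$, where $m\ge0$ is an integer, and let $0<\varepsilon\le1/4$.
There is a nontrivial word $w\in F_2$ with
\begin{align} \label{2.1}
|w|\le3072\,(m+1)^2M^3\left(\log_2\frac1\varepsilon\right)^{\gamma}
\end{align}
and the following property. If $A$ and $B$ are unitary operators on a
Hilbert space, and the spectrum of $A^k$ lies in an arc of length $\pi/4$
for some $k\in\{1,\ldots,M\}$, then \eqref{1.1} holds.
\end{theorem}

The use of recurrent powers together with the contraction of commutators
is due to Thom \cite{Th}. Balanced trees of commutators, which combine many
words into one, are familiar from the study of laws for finite groups, see
Hadad \cite{Ha} and Kozma and Thom \cite{KT}. For approximate identities
such a tree magnifies the error by the factor $M$. One cannot compensate by
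asking for a closer return, because that increases $M$ again. We instead
contract every power of $a$ before it enters the tree, which multiplies the
length by only $O(\log^2(2M))$. The final reduction of the error uses the
words of Elkasapy \cite{El}.

Conversely, an almost law is at least as long as the time needed for the
spectrum to return to an open semicircle.

\begin{theorem} \label{thm2.2}
Suppose that $E\subset\T$, and that the convex hull of $E^k$ contains $0$
for $k=1,\ldots,\ell$. For every nontrivial $w\in F_2$ with $|w|\le\ell$,
there are unitary matrices $A$ and $B$ with all eigenvalues in $E$ such that
\[
\|w(A,B)-I\|\ge\sqrt2.
\]
\end{theorem}

Both possibilities already occur for sets with one limit point.

\begin{example} \label{ex2.3}
{\rm (a)} Unitary operators with spectrum in $\{e^{2\pi i/j!}:j\ge1\}$
satisfy an $\varepsilon$-almost law for every $\varepsilon>0$.

{\noindent\rm (b)} Unitary operators with spectrum in
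$\{e^{2\pi i/2^j}:j\ge0\}$ satisfy no $\varepsilon$-almost law with
$\varepsilon<\sqrt2$.
\end{example}

\section{Compact Lie groups}

For a general compact group, the role of $d$ is played by the largest rank
of a simple factor. We equip the Lie algebra with an invariant inner
product, and measure the distance to the identity in the adjoint
representation.

\begin{corollary} \label{cor3.1}
There is an absolute constant $C$ with the following property. For every
$r\ge1$ and $0<\varepsilon\le1/4$, there is a nontrivial word $w\in F_2$
with $|w|\le C^r\log^{\gamma}(1/\varepsilon)$ such that
\[
\|\Ad w(g,h)-I\|\le\varepsilon,\qquad g,h\in G,
\]
for every compact connected Lie group $G$ whose simple factors have rank at
most $r$.
\end{corollary}

\section{Normed algebras and heights}

At the expense of a larger constant in the exponent, the construction works
without a Hilbert space structure. It also tolerates small deviations from
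isometry.

\begin{theorem} \label{thm4.1}
Let $d\ge1$ and $L=2^{70d}$. There is a nontrivial word $w_d\in F_2$ with
$|w_d|\le L$ and the following property. Suppose that $A$ and $B$ are
invertible elements of a complex unital normed algebra, that $A^{\pm1}$ and
$B^{\pm1}$ have norms at most $2^{1/L}$, and that $A$ is annihilated by a
nonzero polynomial of degree at most $d$. Then
\[
\|w_d(A,B)-I\|\le1/16.
\]
\end{theorem}

Let $K$ be a number field, and let $F\subset GL_n(K)$ be finite. We
normalize the absolute values $|\cdot|_v$ of $K$ to extend the usual ones on
$\Q$, and put $\kappa_v:=[K_v:\Q_v]/[K:\Q]$. The joint spectral radius of $F$
at $v$ and Breuillard's normalized height \cite{Br} are given by
\[
R_v(F):=\lim_{k\to\infty}\max_{g_1,\ldots,g_k\in F}
\|g_1\cdots g_k\|_v^{1/k},\qquad
\widehat h(F):=\sum_v\kappa_v\log^+R_v(F).
\]
Theorem \ref{thm4.1} can be inserted into the product formula argument of
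\cite{CHL}. Since it applies to arbitrary norms, the resulting bound does
not involve the size of the matrices.

\begin{corollary} \label{cor4.2}
Suppose that $A,B\in GL_n(\overline{\Q})$, and that the minimal polynomial of
$A$ has degree at most $d$. If $w_d(A,B)$ is not unipotent, then
\[
\widehat h\left(\{A^{\pm1},B^{\pm1}\}\right)\ge2^{-72d}.
\]
In particular, this holds when $A$ and $B$ freely generate a group with no
unipotent elements other than $I$.
\end{corollary}

\section{Proofs}

The results of Section 1 are deduced from Theorems \ref{thm2.1} and
\ref{thm2.2}, whose proofs are independent of them.

\subsection{Proofs for Section 1}

\begin{proof}[Proof of Theorem \ref{thm1.1}]
Suppose that the spectrum of $A$ is contained in
$\{e^{2\pi i\theta_1},\ldots,e^{2\pi i\theta_d}\}$. By Dirichlet's theorem
on simultaneous approximation, there is an integer $k$ with
$1\le k\le16^{d-1}$ such that each of the numbers $k(\theta_j-\theta_1)$,
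$j=2,\ldots,d$, is within $1/16$ of an integer. Hence the spectrum of $A^k$
lies in an arc of length $\pi/4$. We apply Theorem \ref{thm2.1} with
$m=4(d-1)$. Since $m+1\le4d$ and $M^3=2^{12d}/4096$, the bound \eqref{2.1}
gives \eqref{1.2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.2}]
Choose $z_1,\ldots,z_d$ independently and uniformly on $\T$. For every
$k\ge1$, the points $z_1^k,\ldots,z_d^k$ have the same joint distribution.
If their convex hull omits $0$, then they lie in an open semicircle. In that
case, one of them is the initial point of a positively oriented semicircle
containing all the others. This event has probability at most $d\,2^{1-d}$.

Consequently, if $\ell<2^{d-1}/d$, then some set $E=\{z_1,\ldots,z_d\}$
satisfies the hypothesis of Theorem \ref{thm2.2}. That theorem gives
$L^*(d,\varepsilon)>\ell$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1.4}]
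Let $w$ be an $\varepsilon$-almost law for $U(d)$, and write it as a reduced
product $g_\ell\cdots g_1$ of letters $a^{\pm1},b^{\pm1}$. Suppose that
$\ell<d$. Since the word is reduced, the requirements that $g_j$ send $j-1$
to $j$ define injective partial maps for $a$ and $b$ on
$\{0,\ldots,d-1\}$. Extend them to permutations. On the corresponding
permutation matrices, $w$ sends one basis vector to a different one, which
contradicts $\varepsilon<\sqrt2$. Hence $\ell\ge d$.

For the second bound, note that $w$ is also an $\varepsilon$-almost law for
$U(2)$. The matrices
\[
S_1=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad
S_2=\begin{pmatrix}1&0\\2&1\end{pmatrix}
\]
are free generators of a free group by Sanov's theorem \cite{Sa}. Thus some
entry of $w(S_1,S_2)-I$ is a nonzero even integer. Write the polar
decompositions $S_j=U_je^{X_j}$, where $U_j$ is unitary and $X_j$ is
Hermitian with $\|X_j\|=\log(1+\sqrt2)$. Let $f(z)$ be the same entry of
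\[
w\left(U_1e^{izX_1},U_2e^{izX_2}\right)-I.
\]
Then $f$ is an entire function of exponential type at most
$\ell\log(1+\sqrt2)$, and $|f|\le\varepsilon$ on the real line. The
Phragm\'en--Lindel\"of principle \cite[Theorem 6.2.4]{Bo} gives
$2\le|f(-i)|\le\varepsilon(1+\sqrt2)^{\ell}$.
\end{proof}

\subsection{Proofs for Section 2}

We write $[u,v]:=uvu^{-1}v^{-1}$. Two standard facts about free groups are
used: the centralizer of a nontrivial element is cyclic, and two elements
that do not commute are free generators of the subgroup they generate.

Given nontrivial $u,v\in F_2$, there is $x\in\{1,a,b\}$ such that $u$ does
not commute with $xvx^{-1}$. Otherwise $v$, $ava^{-1}$ and $bvb^{-1}$ would
lie in the cyclic centralizer of $u$. As $v$ and $ava^{-1}$ would then
commute, $a$ and $v$ could not be free generators, so that $a$ would commute
with $v$. The same would hold for $b$, although $F_2$ has trivial center. We
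fix such an $x$ for each pair, and define
\[
u*v:=[u,xvx^{-1}]\neq1.
\]
Since $|u*v|\le2|u|+2|v|+4$, we have
\begin{align} \label{5.1}
|u*v|+2\le4\max\left(|u|+2,\ |v|+2\right).
\end{align}

For integers $m,r\ge0$ and $M=2^m$, we now define a word $W_{m,r}$. Apply the
operation $u\mapsto u*u$ to $a^k$ successively $r$ times, and call the result
$y_k$, $k=1,\ldots,M$. Place $y_1,\ldots,y_M$ at the leaves of a complete
binary tree of depth $m$. Label each remaining vertex by $u*v$, where $u$ and
$v$ are the labels of its two children, and let $W_{m,r}$ be the label of the
root. This word is nontrivial. As $|a^k|+2\le3M$, it follows from
\eqref{5.1} that
\begin{align} \label{5.2}
|W_{m,r}|+2\le3M\,4^{r+m}=3\cdot4^rM^3.
\end{align}

\begin{proof}[Proof of Theorem \ref{thm2.1}]
For a unitary operator $U$, put
\[
t(U):=2\inf_{z\in\C}\|U-zI\|.
\]
Then $t(U)\le2$, and $t$ is invariant under inversion and under unitary
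conjugation. The difference $UV-VU$ does not change when scalars are
subtracted from $U$ and $V$. Therefore, for unitary $U$ and $V$,
\begin{align} \label{5.3}
\|[U,V]-I\|=\|UV-VU\|\le\frac12\,t(U)\,t(V),\qquad
t([U,V])\le t(U)\,t(V).
\end{align}
Fix $A$ and $B$ as in the theorem, and write $t(u)$ for $t(u(A,B))$. It
follows that
\begin{align} \label{5.4}
t(u*v)\le t(u)\,t(v).
\end{align}

Suppose that the spectrum of $A^k$ lies in an arc of length $\pi/4$ with
midpoint $\zeta$. Every point of this arc is within $\sin(\pi/8)$ of
$\zeta\cos(\pi/8)$. The spectral theorem gives
\[
t(a^k)^4\le\left(2\sin\frac\pi8\right)^4=(2-\sqrt2)^2<\frac12.
\]
Let $r$ be the least integer with $2^r\ge4(m+1)$. By \eqref{5.4},
\[
t(y_k)\le t(a^k)^{2^r}\le2^{-m-1}.
\]
On the path from $y_k$ to the root, each of the $m$ steps multiplies this
bound by at most $2$, again by \eqref{5.4}. Hence the word $u_0:=W_{m,r}$
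satisfies $t(u_0)\le1/2$. Since $2^r<8(m+1)$, we obtain from \eqref{5.2} that
\begin{align} \label{5.5}
|u_0|+2\le192\,(m+1)^2M^3.
\end{align}

Choose $x\in\{a,b\}$ so that $v_0:=xu_0x^{-1}$ does not commute with $u_0$.
Following Elkasapy \cite{El}, define
\[
u_{n+1}:=u_nv_n,\qquad v_{n+1}:=u_n^{-1}v_n^{-1},\qquad n\ge0.
\]
If $u_n$ and $v_n$ are free generators, then $u_{n+1}v_{n+1}$ and
$v_{n+1}u_{n+1}$ are distinct reduced words in them. By induction, $u_n$ and
$v_n$ never commute, and in particular $u_n\ne1$. Both words have length at
most $2^n(|u_0|+2)$. Furthermore,
\begin{align} \label{5.6}
u_{n+2}=[u_n,v_n]=[u_{n+1},u_n^{-1}].
\end{align}
By \eqref{5.3} and \eqref{5.6}, we have $t(u_2)\le t(u_0)t(v_0)\le1/4$ and
$t(u_3)\le t(u_2)t(u_1)\le1/2$. Using $\phi^2=\phi+1$, we find by induction
that $t(u_n)\le2^{-\phi^{n-3}}$ for $n\ge2$. One more application of
\eqref{5.3} gives
\[
\|u_n(A,B)-I\|\le2^{-\phi^{n-3}},\qquad n\ge4.
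\]

Let $n$ be the least integer with $\phi^{n-3}\ge\log_2(1/\varepsilon)$. Then
$n\ge4$, and $w:=u_n$ satisfies \eqref{1.1}. This word depends only on $m$
and $\varepsilon$. Finally,
\[
2^n=16\left(\phi^{n-4}\right)^{\gamma}
<16\left(\log_2\frac1\varepsilon\right)^{\gamma},
\]
so that \eqref{2.1} follows from \eqref{5.5}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.2}]
Write $w=g_s^{k_s}\cdots g_1^{k_1}$, where the letters $g_j\in\{a,b\}$
alternate and $0<|k_j|\le\ell$. By complex conjugation, the convex hull of
$E^k$ contains $0$ for $-\ell\le k\le-1$ as well. Carath\'eodory's theorem
provides, for each $j$, points $z_1,z_2,z_3\in E$, not necessarily distinct,
and weights $p_1,p_2,p_3\ge0$ with sum $1$, such that
\[
p_1z_1^{k_j}+p_2z_2^{k_j}+p_3z_3^{k_j}=0.
\]
Put $D_j:=\operatorname{diag}(z_1,z_2,z_3)$ and
$\xi_j:=(\sqrt{p_1},\sqrt{p_2},\sqrt{p_3})$. Then $\xi_j$ and
$D_j^{k_j}\xi_j$ are orthogonal unit vectors.

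Let $x_0,\ldots,x_s,e_1,\ldots,e_s$ be an orthonormal basis of $\C^{2s+1}$,
and let $H_j$ be the span of $x_{j-1}$, $x_j$ and $e_j$. There is a unitary
map of $\C^3$ onto $H_j$ that takes $\xi_j$ to $x_{j-1}$ and
$D_j^{k_j}\xi_j$ to $x_j$. It transforms $D_j$ into a unitary operator $T_j$
on $H_j$, with eigenvalues in $E$, such that
\[
T_j^{k_j}x_{j-1}=x_j.
\]
The indices $j$ with $g_j=a$ all have the same parity, so that the
corresponding spaces $H_j$ are mutually orthogonal. Let $A$ act as $T_j$ on
each of them, and as multiplication by a fixed point of $E$ on the orthogonal
complement of their sum. Define $B$ in the same way from the indices with
$g_j=b$. Then $w(A,B)x_0=x_s$, and hence
$\|w(A,B)-I\|\ge\|x_s-x_0\|=\sqrt2$.
\end{proof}

\begin{proof}[Proof of Example \ref{ex2.3}]
(a) Take $k=7!$. The number $k/j!$ is an integer for $j\le7$, and it lies in
$(0,1/8]$ for $j\ge8$. Thus Theorem \ref{thm2.1} applies with $M=2^{13}$.

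(b) Denote the given set by $E$. For any $k\ge1$, choose $j\ge0$ so that
$\theta:=k/2^j\in(1/2,1]$. The set $E^k$ contains $1$, $e^{\pi i\theta}$ and
$e^{2\pi i\theta}$. These points divide $\T$ into arcs of length at most
$\pi$, so that their convex hull contains $0$. Hence Theorem \ref{thm2.2}
applies for every $\ell$.
\end{proof}

\subsection{Proofs for Section 3}

\begin{proof}[Proof of Corollary \ref{cor3.1}]
The Lie algebra of $G$ is the orthogonal sum of its center, on which $G$ acts
trivially, and its simple ideals. On each simple ideal $\mathfrak h$, the
group $G$ acts through the adjoint group of $\mathfrak h$. We can realize
$\mathfrak h$ as the Lie algebra of a compact connected group
$H\subset U(31r)$. Indeed, the classical algebras of rank at most $r$ have
faithful representations of dimension at most $2r+1$. The exceptional algebras
of ranks $2,4,6,7,8$ have faithful representations of dimensions
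$7,26,27,56,248$ respectively.

For $U\in H$ and $X\in\mathfrak h$, we have
$\|UXU^{-1}-X\|_2\le2\,\|U-I\|\,\|X\|_2$ in the Hilbert--Schmidt norm. This
norm is proportional to the given invariant norm on $\mathfrak h$. Hence every
$\varepsilon/2$-almost law for $U(31r)$ has the required property, and the
bound for its length follows from \eqref{1.2}.
\end{proof}

\subsection{Proofs for Section 4}

\begin{proof}[Proof of Theorem \ref{thm4.1}]
Let $m=16d$ and $M=2^m$. Let $r$ be the least integer with $2^r\ge5m+1$, and
set $w_d:=W_{m,r}$. The right hand side of \eqref{5.2} is at most
$12(80d+1)^2\,2^{48d}\le L$. It bounds the length of every word in the
construction, even before cancellation. By hypothesis, every word of length at
most $L$ in $A$ and $B$ has norm at most $2$.

Put $\tau(u):=8\,\|u(A,B)-I\|$, so that $\tau(u)\le24<2^5$ for the words under
consideration. Let $U$ and $V$ be the values of $u$ and $xvx^{-1}$ at one step
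of the construction. Then $\|V-I\|\le2\,\|v(A,B)-I\|$, and
\[
\|[U,V]-I\|\le\|UV-VU\|\,\|U^{-1}V^{-1}\|\le4\,\|U-I\|\,\|V-I\|.
\]
Therefore,
\begin{align} \label{5.7}
\tau(u*v)\le\tau(u)\,\tau(v).
\end{align}

The elements $I,A,\ldots,A^M$ lie in the ball of radius $2$ in a real normed
space of dimension at most $2d$. Comparing volumes, we see that this ball
contains at most $129^{2d}<M$ points with mutual distances exceeding $1/32$.
Hence $\|A^j-A^i\|\le1/32$ for some $0\le i<j\le M$. Multiplication by $A^{-i}$
shows that $\tau(a^k)\le1/2$ for $k=j-i$. It follows from \eqref{5.7} that
$\tau(y_k)\le2^{-5m-1}$. Each of the $m$ steps toward the root multiplies this
bound by at most $2^5$. Thus $\tau(w_d)\le1/2$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor4.2}]
Let $F=\{A^{\pm1},B^{\pm1}\}$, and let $\lambda\ne1$ be an eigenvalue of
$w_d(A,B)$. Choose a number field $K$ containing $\lambda$ and the entries of
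$A$ and $B$. Since $F$ is symmetric, $R_v:=R_v(F)\ge1$. We also have
$|\lambda|_v\le R_v^L$ at every place, where $L=2^{70d}$. In particular,
$|\lambda-1|_v\le R_v^L$ if $v$ is nonarchimedean.

We claim that
\begin{align} \label{5.8}
|\lambda-1|_v\le R_v^{6L}/16
\end{align}
if $v$ is archimedean. When $R_v^L\ge2$, this follows from
$|\lambda-1|_v\le2R_v^L$. When $R_v^L<2$, we use the theorem of Rota and
Strang \cite{RS} that $R_v$ is the infimum of $\max_{g\in F}\|g\|$ over the
operator norms induced by all norms on $\C^n$. Thus Theorem \ref{thm4.1}
applies for a suitable norm, and it gives
$|\lambda-1|_v\le\|w_d(A,B)-I\|\le1/16$. This proves \eqref{5.8}.

The weights $\kappa_v$ of the archimedean places add up to $1$. Hence the
product formula yields
\[
0=\sum_v\kappa_v\log|\lambda-1|_v\le6L\,\widehat h(F)-\log16,
\]
and so $\widehat h(F)\ge1/(4L)\ge2^{-72d}$. If $A$ and $B$ are free generators,
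then $w_d(A,B)\neq I$, which gives the last assertion.
\end{proof}

\end{document}
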